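\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\pref}{\mathsf{pref}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\same}{\mathsf{same}}
\newcommand{\lit}{\mathsf{lit}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}
\title{Max-size popular matchings: tight inapproximability and a faster exact algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $G$ be a roommates instance on $n$ vertices with strict preference lists. Kavitha proved that finding a max-size popular matching in $G$ is $\NP$-hard, even if $G$ has a stable matching $S$. Such an $S$ is a 2-approximation, and we show that no better constant is achievable unless $\mathsf{P}=\NP$. For graphs of maximum degree~3 with $|S|\le n/4+n^{\varepsilon}$, it is $\NP$-hard to tell whether $G$ has a perfect popular matching or no popular matching other than $S$. The error term cannot be dropped: for each fixed $k$, we find a popular matching of size at least $2|S|-k$ in polynomial time, if one exists.

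We also compute a max-size popular matching in an arbitrary roommates instance in $O^*(2.19^n)$ time. The best earlier bound, for deciding whether any popular matching exists, was $O^*(6.463^n)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{roommates instance} is a graph $G=(V,E)$ on $n$ vertices in which every vertex ranks its neighbors strictly and regards being unmatched as its worst outcome. An edge \emph{blocks} a matching $M$ if both endpoints prefer it to their assignments in $M$, and $M$ is \emph{stable} if no edge blocks it. For matchings $N$ and $M$, let $\Delta(N,M)$ be the number of vertices that are better off in $N$ minus the number that are better off in $M$.

\begin{definition}[\cite{Gar75}]
A matching $M$ is \emph{popular} if $\Delta(N,M)\le 0$ for all matchings $N$.
\end{definition}

Stable matchings are popular matchings of minimum size~\cite{HK13}, and a principal reason to study popularity is that it allows more vertices to be matched. In bipartite graphs, a max-size popular matching can be found in linear time~\cite{Kav14}. Kavitha~\cite{Kav18} showed that the problem is $\NP$-hard in roommates instances, including those that have a stable matching.

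This leaves the question of approximation. In general it is $\NP$-hard to find any popular matching~\cite{FKPZ19,GMSZ21}, so the natural setting is that of \cite{Kav18}, where a stable matching $S$ exists. Then $S$ can be computed efficiently~\cite{Irv85}, and being a maximal matching, it is a 2-approximation. Our main result says that it is hard to gain even one edge over $S$, also when a popular matching of almost twice the size exists.

\begin{theorem}
\label{thm:gap}
Fix $\varepsilon>0$. Given a roommates instance $G$ of maximum degree~$3$ and a stable matching $S$ with $|S|\le n/4+n^{\varepsilon}$, it is $\NP$-hard to distinguish between the following two cases:
\begin{itemize}
\item $G$ has a popular matching that is perfect;
\item $S$ is the only popular matching in $G$.
\end{itemize}
\end{theorem}

The degree bound is optimal. Graphs of maximum degree~2 have bounded treewidth, so the problem is polynomially solvable on them~\cite{FKPZ19}. Our reduction has the following consequences, where ETH is the exponential time hypothesis.

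\begin{corollary}
\label{cor:hard}
The following hold for roommates instances of maximum degree~$3$.
\begin{enumerate}
\item For every $\varepsilon>0$, it is $\NP$-hard to approximate a max-size popular matching within a factor of $2-n^{\varepsilon}/n$, even if a stable matching exists. Under ETH, no polynomial time algorithm achieves the factor $2-\omega(\log n)/n$.
\item It is $\NP$-complete to decide whether a popular matching exists.
\item Under ETH, neither problem can be solved in $2^{o(n)}$ time (taking $\varepsilon=1$ and a sufficiently small constant multiple of $n^{\varepsilon}/n$ in part~1). In particular, a max-size popular matching cannot be computed in $2^{o(n)}$ time.
\end{enumerate}
\end{corollary}

\subsection{Algorithms}

The strongest conceivable form of Theorem~\ref{thm:gap} would have $|S|=n/4$, that is, a gap of exactly~2. We show that this is false unless $\mathsf{P}=\NP$, and so is the version with $|S|\le n/4+O(1)$.

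\begin{theorem}
\label{thm:xp}
Given a roommates instance, a stable matching $S$ and an integer $k\ge0$, one can decide in $n^{O(k+1)}$ time whether there is a popular matching of size at least $2|S|-k$, and if so, find a max-size popular matching.
\end{theorem}

Thus the factor $2-c/n$ is achievable in polynomial time for every constant $c$ and all $n\ge c$: run this algorithm with $k=\lceil c\rceil$ and return $S$ if it fails. We do not know what happens when $k$ is unbounded but $O(\log n)$.

Our last result complements the ETH lower bound. It makes no assumption on degrees or on the existence of a stable matching.

\begin{theorem}
\label{thm:exact}
In any roommates instance, one can find a max-size popular matching, or determine that there is no popular matching, in $O^*(\gamma^n)$ time, where $\gamma=1+2^{1/4}<2.19$.
\end{theorem}

\subsection{Background and related results}

The existence problem for popular matchings was proved $\NP$-complete by Faenza, Kavitha, Powers and Zhang~\cite{FKPZ19} and by Gupta, Misra, Saurabh and Zehavi~\cite{GMSZ21}. Cseh, Faenza, Kavitha and Powers~\cite{CFKP22} gave a shorter proof. They also showed that an unstable popular matching in a bipartite instance can be found in polynomial time, if one exists. By Theorem~\ref{thm:gap}, this task is $\NP$-hard in roommates instances.

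For instances with a stable matching, it was known to be $\NP$-hard to decide whether some popular matching defeats all larger matchings~\cite{Kav18b,FKPZ19}. Inapproximability was known for the \emph{max-weight} problem, both in roommates instances~\cite{HK17} and in bipartite instances~\cite{FKPZ19}. We are not aware of an earlier tight bound for the max-size problem, or of earlier hardness results for maximum degree~3.

Kavitha~\cite{Kav19} gave the first simply exponential algorithm for the existence problem, along with an $O^*(2^n)$ algorithm for a subclass called truly popular matchings. The running time of the general algorithm depends on the maximum number of stable matchings. With the recent bound of Kawarabayashi, Wada and Yoneda~\cite{KWY26}, it is $O^*(6.463^n)$. The same paper bounds the number of stable matchings in a roommates instance by $2.999^n$. Lemma~\ref{lem:count} lowers this to $2^n$; it does not improve their bound for bipartite instances.

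\subsection{Techniques}

All three theorems use dual certificates of popularity, or \emph{witnesses}~\cite{KMN11,Kav18}. B\'erczi-Kov\'acs and Kosztol\'anyi~\cite{BK23} showed that the odd sets in a witness can be taken to be disjoint. We use a version of their theorem in which a witness is a partition of the vertex set.

\medskip
\noindent\emph{The reduction.}
We extend the four-vertex gadget of \cite{Kav18} to a six-vertex \emph{valve}, which lets an alternating path through when it is open and stops the path when it is closed. A clause is a series of valves. Encoding a clause as a path through literal gadgets is an idea from \cite{CFKP22}. The gap comes from a long chain of four-vertex paths. Each of them can double its contribution to the matching, but any deviation from $S$ propagates along the chain and forces a closed valve in every clause.

\medskip
\noindent\emph{The algorithms.}
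For Theorem~\ref{thm:xp}, we show that a witness has a very simple form outside a set of $O(k)$ vertices. We guess that set and finish with one stable matching computation, in which a vertex rejected by all its neighbors may make one more proposal. Such second chances appear in \cite{Kav14}, and completing a guessed part by a stable matching appears in \cite{BCKM21}.

For Theorem~\ref{thm:exact}, we guess part of a witness and recover the rest by 2-SAT. The link between stable roommates and 2-SAT is classical~\cite{GI89,Fed94}, and it was applied to truly popular matchings in \cite{Kav19}. The new step is that the odd sets of a witness give minimum cuts in a graph built from popular mixed matchings~\cite{KMN11}, which leaves few possibilities for them. The components of this graph play a role similar to those of the popular subgraph in \cite{Kav18}.

\medskip
\noindent\emph{Organization of the paper.}
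Section~\ref{sec:witness} describes witnesses. Theorem~\ref{thm:gap} and Corollary~\ref{cor:hard} are proved in Section~\ref{sec:hard}, Theorem~\ref{thm:xp} in Section~\ref{sec:xp}, and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}.

\section{Witnesses as partitions}
\label{sec:witness}

Fix a matching $M$. For an edge $(u,v)$, let $\pref(u,v)=1$ if $u$ strictly prefers $v$ to its assignment in $M$, and let $\pref(u,v)=0$ otherwise. Define
\[
\wt(u,v)=\begin{cases}1&\text{if }(u,v)\in M,\\ \pref(u,v)+\pref(v,u)&\text{otherwise.}\end{cases}
\]
The edges of weight 2 are the blocking edges. Edges of weight 0 are called \emph{negative}.

Let $N$ be a matching that covers $\tau$ of the vertices left unmatched by $M$. The endpoints of an edge $e\in N$ contribute $2\wt(e)-2$ to $\Delta(N,M)$. Each of the $2|M|-2|N|+\tau$ vertices matched only in $M$ contributes $-1$. Hence
\begin{equation}
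\label{eq:delta}
\Delta(N,M)=2\wt(N)-2|M|-\tau .
\end{equation}

\begin{definition}
A \emph{witness} of $M$ is a partition of $V$ into \emph{classes}, one of which is a distinguished and possibly empty class $Z$, together with a \emph{level} $h(v)\in\{0,1\}$ for each vertex $v$. Call $v$ \emph{high} if $h(v)=1$ and \emph{low} otherwise. Let $\same(u,v)\in\{0,1\}$ indicate whether $u$ and $v$ are in one class. We require the following.
\begin{description}
\item[(W1)] $Z$ contains all unmatched vertices and no edge of $M$ leaves $Z$. Every other class has exactly one vertex, its \emph{base}, that is matched outside the class.
\item[(W2)] Every edge of $M$ between two classes has exactly one high endpoint, and there are no other high vertices.
\item[(W3)] $\pref(u,v)+\pref(v,u)\le h(u)+h(v)+\same(u,v)$ for all $(u,v)\in E$.
\end{description}
\end{definition}

The classes other than $Z$ have odd size, and we call them \emph{odd classes}. Putting $\sigma(u,v)=\pref(u,v)+1-h(u)\in\{0,1,2\}$, we can write (W3) as
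\begin{equation}
\label{eq:sigma}
\sigma(u,v)+\sigma(v,u)\le 2+\same(u,v).
\end{equation}

The first assertion of the next lemma is a variant of \cite[Theorem~5]{BK23}. We include a proof, since we need this particular form and its equality case.

\begin{lemma}
\label{lem:witness}
A matching $M$ is popular if and only if it has a witness. Given a witness of $M$, every matching $N$ with $\Delta(N,M)=0$ has the following properties:
\begin{enumerate}
\item[(a)] in each odd class, $N$ matches all vertices but one inside the class;
\item[(b)] each vertex of $Z$ that is matched in $M$ or in $N$ is matched by $N$ inside $Z$;
\item[(c)] $N$ matches every high vertex;
\item[(d)] every edge of $N\setminus M$ satisfies (W3), and hence (\ref{eq:sigma}), with equality.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $M$ has a witness. Then $\wt(u,v)\le h(u)+h(v)+\same(u,v)$ for all edges. Write $N[B]$ for the set of edges of $N$ inside $B$. For an odd class $B$ we have $|N[B]|\le(|B|-1)/2=|M[B]|$. Exactly $2|M[Z]|+\tau$ vertices of $Z$ are matched in $M$ or in $N$, so $|N[Z]|\le|M[Z]|+\tau/2$. By (W2),
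\[
\wt(N)\ \le\ \sum_{v}h(v)+\sum_{\text{classes }B}|N[B]|\ \le\ |M|+\tau/2 .
\]
So $M$ is popular by (\ref{eq:delta}). If $\Delta(N,M)=0$, then all the inequalities used are tight, which gives (a)--(d).

Conversely, let $M$ be popular. The set $U$ of unmatched vertices is independent. Add $|U|+1$ new vertices, let $Q$ consist of these and $U$, and make $Q$ a clique with edges of weight~1. A matching $N$ of $G$ has weight at most $|M|+\lfloor\tau/2\rfloor$ by (\ref{eq:delta}), and it leaves room for at most $|U|-\lfloor\tau/2\rfloor$ edges inside $Q$. So $M$ together with any $|U|$ disjoint edges inside $Q$ is a max-weight matching. Let $M^+$ be one such matching that misses a new vertex $\rho$.

By the Cunningham--Marsh theorem~\cite{CM78}, the dual of the max-weight matching LP with integer weights has an integral optimum with laminar support. That is, there are integers $\alpha_v\ge0$ for the vertices and $z_B\ge0$ for the odd sets of size at least~3 such that $\alpha_u+\alpha_v+\sum_{B\ni u,v}z_B\ge\wt(u,v)$ for all edges, the family $\mathcal L=\{B:z_B>0\}$ is laminar, and complementary slackness holds with every max-weight matching.

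Each vertex of $Q$ is missed by some max-weight matching, so $\alpha$ vanishes on $Q$. Every edge of $M^+$ is tight and has weight~1, and each $B\in\mathcal L$ contains $(|B|-1)/2\ge1$ such edges. It follows that $\alpha$ and $z$ are 0/1-valued and that the sets in $\mathcal L$ are disjoint. Any two vertices of $Q$ lie in a common set of $\mathcal L$. Let $Z^+$ be the set of $\mathcal L$ that contains $Q$; if there is none, then $Q=\{\rho\}$ and we put $Z^+=Q$. The only vertex of $Z^+$ that $M^+$ does not match inside $Z^+$ is $\rho$.

Take $Z=Z^+\cap V$. As odd classes, take the other sets of $\mathcal L$ and the remaining vertices as singletons. Let $h=\alpha$. Then (W1) holds, (W2) follows from the tightness of the edges of $M$, and (W3) follows from dual feasibility. \qed
\end{proof}

A stable matching has the witness in which $Z=V$ and all vertices are low. Any two popular matchings $M,N$ satisfy $\Delta(N,M)=0$. So (b) and (d) yield the following known facts.

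\begin{corollary}
\label{cor:stable}
Let $S$ be stable and let $N$ be popular. Then $N$ matches every vertex that $S$ matches. Moreover, for each edge of $N\setminus S$, exactly one endpoint prefers this edge to its assignment in $S$.
\end{corollary}

To show that a matching $M$ is unpopular we use an obstruction from \cite{HK13}. A \emph{bad path} is an $M$-alternating path without negative edges that starts with a blocking edge and ends either at an unmatched vertex or with a second blocking edge. Switching $M$ along such a path gives a net gain of at least 2 votes on the path in the first case, and at least 4 in the second. At most one, respectively two, vertices off the path lose their partners. So a popular matching has no bad path. In particular, it has no blocking edge with an unmatched endpoint.

\section{Hardness of approximating max-size popular matchings}
\label{sec:hard}

Let $\varphi$ be a CNF formula with nonempty clauses in which every literal occurs at most twice. Any 3-CNF formula can be put in this form with a linear increase in size: give each occurrence of a variable its own copy, and link the copies by a cycle of implications~\cite{Tov84}. Let $\varphi$ have $\nu$ variables, $m$ clauses and $\ell$ occurrences of literals. Number the occurrences $1,\dots,\ell$, clause by clause, and fix an integer $T\ge\ell+m$.

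\medskip
\noindent\textbf{The instance.}
The graph $G$ consists of the following gadgets.

\smallskip
\noindent\emph{Valves.} For each occurrence $g\in\{1,\dots,\ell\}$ there are six vertices:
\begin{align*}
a_g&\colon b_g\succ c_g\succ d_g & b_g&\colon a_g\succ\lit(g)\succ c_g & c_g&\colon a_g\succ b_g\succ r_g\\
d_g&\colon v_g\succ a_g\succ s_g & r_g&\colon c_g\succ s_g\succ\inn(g) & s_g&\colon r_g\succ\out(g)\succ d_g .
\end{align*}
Here $\lit(g)$ is the vertex of the literal that occurs at $g$. Suppose $g$ is in clause~$j$. Then $\inn(g)=y_{\ell+j}$ if $g$ is first in its clause, and $\inn(g)=s_{g-1}$ otherwise. Likewise $\out(g)=p_j$ if $g$ is last in its clause, and $\out(g)=r_{g+1}$ otherwise.

\smallskip
\noindent\emph{The root.} This is a valve with the edge $(d,s)$ removed:
\begin{align*}
a_0&\colon b_0\succ c_0\succ d_0 & b_0&\colon a_0\succ q_1\succ c_0 & c_0&\colon a_0\succ b_0\succ r_0\\
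d_0&\colon a_0 & r_0&\colon c_0\succ s_0\succ x_1 & s_0&\colon r_0 .
\end{align*}

\noindent\emph{Cells.} For $1\le i\le T$ there is a path $x_i,u_i,v_i,y_i$. Writing $u_0$ for $r_0$, the lists are
\[
x_i\colon u_{i-1}\succ u_i\qquad u_i\colon v_i\succ x_i\succ x_{i+1}\qquad v_i\colon u_i\succ y_i\succ d_i\qquad y_i\colon r_g\succ v_i .
\]
The entry $x_{i+1}$ is present only if $i<T$, and $d_i$ only if $i\le\ell$. The entry $r_g$ is present only if $y_i=\inn(g)$ for some valve $g$.

\smallskip
\noindent\emph{Variable pairs.} For each variable $\xi$ there are two literal vertices $\xi$ and $\bar\xi$. Each ranks the other first, followed in any order by the at most two vertices $b_g$ of its occurrences.

\smallskip
\noindent\emph{Clause pairs.} For each clause $j$, with last occurrence $g$, there are two vertices $p_j,q_j$:
\[
p_j\colon q_j\succ s_g\succ q_{j+1}\qquad\quad q_1\colon p_1\succ b_0\qquad\quad q_j\colon p_{j-1}\succ p_j\quad(j\ge2).
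\]
The entry $q_{j+1}$ is present only if $j<m$.

\smallskip
All lists have length at most 3. With respect to a matching, we say that
\begin{itemize}
\item valve $g$ is \emph{open} if the matching contains $(a_g,b_g),(c_g,r_g),(d_g,s_g)$, and \emph{closed} if it contains $(a_g,d_g),(b_g,c_g),(r_g,s_g)$;
\item the root is open or closed in the same sense, except that $d_0$ and $s_0$ are unmatched when it is open;
\item cell $i$ is \emph{off} if the matching contains $(u_i,v_i)$ and leaves $x_i,y_i$ unmatched, and \emph{on} if it contains $(x_i,u_i),(v_i,y_i)$.
\end{itemize}
The edges $(a_g,b_g)$ and $(a_g,c_g)$ are blocking when $g\ge0$ is closed. The edge $(u_i,v_i)$ is blocking when cell $i$ is on.

Let $S$ be the matching in which the root and all valves are open, all cells are off, and the two vertices of each variable pair and clause pair are matched together. The vertices $a_g,b_g,r_g$ $(g\ge0)$, $u_i,v_i,p_j,q_1$ and the literal vertices get their first choices in $S$. Every edge has an endpoint among these, so $S$ is stable. With $\kappa=3\ell+\nu+m+1$ we have
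\begin{equation}
\label{eq:size}
n=4T+2\kappa+4\qquad\text{and}\qquad |S|=T+\kappa+1=n/4+\kappa/2 .
\end{equation}

\begin{lemma}
\label{lem:states}
In any popular matching $M$ of $G$, the two vertices of each pair are matched together, each valve and the root is open or closed, and each cell is on or off.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:stable}, $M$ matches every vertex that $S$ matches. We first show that $M$ has no edge between two gadgets.

The edges $(b_g,\lit(g))$ and $(b_0,q_1)$ are negative with respect to $S$, so they are not in $M$ by Corollary~\ref{cor:stable}. Hence $M$ contains all edges $(\xi,\bar\xi)$ and the edge $(p_1,q_1)$. As $q_j$ has only the neighbors $p_{j-1}$ and $p_j$ for $j\ge2$, induction gives $(p_j,q_j)\in M$ for all $j$.

If $(r_0,x_1)\in M$, then $s_0$ is unmatched and $(r_0,s_0)$ blocks $M$, which is impossible. Suppose inductively that $(u_{i-1},x_i)\notin M$. Then $(u_i,x_{i+1})\notin M$, since otherwise $x_i$ is unmatched and $(u_i,x_i)$ blocks $M$. Similarly $(v_g,d_g)\notin M$ for $1\le g\le\ell$, because $v_g$ is the only neighbor of $y_g$ and prefers $y_g$ to $d_g$.

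It remains to exclude the edges $(r_g,\inn(g))$. All six vertices of a valve are matched. So if $(s_g,\out(g))\notin M$, then $(r_g,\inn(g))\notin M$ by parity. This applies to the last valve of each clause, and then to the earlier valves in turn.

Now consider a valve or the root. If $b_g$ is matched to $a_g$, then $c_g$ is matched to $r_g$ and the gadget is open. If $b_g$ is matched to $c_g$, then $a_g$ is matched to $d_g$ and $r_g$ to $s_g$, so the gadget is closed. In a cell both $u_i$ and $v_i$ are matched, so the cell is on or off. \qed
\end{proof}

\begin{lemma}
\label{lem:sound}
If $G$ has a popular matching $M\ne S$, then $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:states}, some valve is closed, some cell is on, or the root is closed. The following implications hold, since otherwise the path shown would be bad.
\begin{itemize}
\item If valve $g\ge1$ is closed, then cell $g$ is on: $\langle b_g,a_g,d_g,v_g,u_g,x_g\rangle$.
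\item If cell $i\ge2$ is on, then cell $i-1$ is on: $\langle v_i,u_i,x_i,u_{i-1},v_{i-1},y_{i-1}\rangle$.
\item If cell 1 is on, then the root is closed: $\langle v_1,u_1,x_1,r_0,c_0,b_0,a_0,d_0\rangle$.
\end{itemize}
These paths have no negative edge because $d_g$ and $x_i$ rank their successors on the paths first, and $c_0$ prefers $b_0$ to $r_0$. So the root is closed in all cases.

Suppose all valves of clause $j$ are open. Consider the alternating path that starts with
\[
\langle a_0,c_0,b_0,q_1,p_1,q_2,p_2,\dots,q_j,p_j\rangle,
\]
passes through the valves of clause $j$ from last to first, each as $\langle s_g,d_g,a_g,b_g,c_g,r_g\rangle$, and arrives at $y_{\ell+j}$. Its first edge is blocking, and $b_0$ prefers $q_1$ to its partner. On every later edge outside $M$, the second endpoint prefers the first endpoint to its assignment. If cell $\ell+j$ is off, then $y_{\ell+j}$ is unmatched. If it is on, then the path extends to the blocking edge $(v_{\ell+j},u_{\ell+j})$. Either way there is a bad path. So every clause has a closed valve.

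Finally, if $g$ and $g'$ are closed valves with $\lit(g)=\xi$ and $\lit(g')=\bar\xi$, then
$\langle a_g,c_g,b_g,\xi,\bar\xi,b_{g'},c_{g'},a_{g'}\rangle$
is a bad path. So the literals of the closed valves can all be made true, and this satisfies $\varphi$. \qed
\end{proof}

\begin{lemma}
\label{lem:complete}
If $\varphi$ is satisfiable, then $G$ has a perfect popular matching.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. In each clause, close exactly one valve whose literal is true and leave the others open. Call an open valve \emph{early} or \emph{late} according to whether it comes before or after the closed valve of its clause. Close the root, turn all cells on, and match each pair together. This gives a perfect matching $M$.

We construct a witness with $Z=\emptyset$. The set $\{a_g,b_g,c_g\}$ is a class if $g$ is closed (the root included) or early. All other classes are singletons. The high vertices are listed below.
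\begin{center}
\begin{tabular}{l|l}
closed valve or root\ \ &\ \ $a_g,\ r_g$\\
early valve &\ \ $d_g,\ r_g$\\
late valve &\ \ $a_g,\ c_g,\ s_g$\\
other gadgets &\ \ all $u_i$, all $v_i$, all $q_j$, all true literals
\end{tabular}
\end{center}
Conditions (W1) and (W2) are immediate, and we check (W3).

An edge between two gadgets is not blocking, since one of its endpoints ranks it below all neighbors in its own gadget. An open valve contains no blocking edge, as $S$ is stable. So the blocking edges are the edges $(u_i,v_i)$, which have two high endpoints, and the edges $(a_g,b_g),(a_g,c_g)$ for closed $g$, which lie in a class and have a high endpoint. For any other edge outside $M$, it suffices that it has a high endpoint, lies in a class, or is negative.
\begin{itemize}
\item For closed $g$, the edge $(c_g,r_g)$ has a high endpoint, and $(d_g,s_g)$ is negative if it exists.
\item For early $g$, the edges $(a_g,c_g),(b_g,c_g)$ lie in a class, and $(a_g,d_g),(r_g,s_g)$ have a high endpoint. For late $g$, all four have a high endpoint.
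\item The edges $(d_g,v_g)$, $(x_i,u_{i-1})$, $(b_0,q_1)$ and $(p_{j-1},q_j)$ have a high endpoint. So does $(y_{\ell+j},r_g)$, since the first valve of a clause is early or closed.
\item The edge $(b_g,\lit(g))$ is negative if $g$ is open, and $\lit(g)$ is high if $g$ is closed.
\item The edge $(s_g,\out(g))$ has the high endpoint $r_{g+1}$ if $g$ is early, and the high endpoint $s_g$ if $g$ is late. It is negative if $g$ is closed.
\end{itemize}
So $M$ is popular by Lemma~\ref{lem:witness}. \qed
\end{proof}

Choose $T$ polynomial in $\ell$ and large enough that $4\kappa<n^{\varepsilon}$. Theorem~\ref{thm:gap} now follows from (\ref{eq:size}) and Lemmas~\ref{lem:sound} and~\ref{lem:complete}.

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:hard}.}
By (\ref{eq:size}), the ratio of $n/2$ to $|S|$ is $2-\kappa/|S|\ge2-4\kappa/n$. An algorithm with a smaller approximation factor returns a matching other than $S$ exactly when $\varphi$ is satisfiable. This proves the first claim of part~1.

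By the sparsification lemma~\cite{IPZ01}, ETH gives a $\delta_0>0$ such that the satisfiability of $\varphi$ cannot be decided in $O(2^{\delta_0\ell})$ time. Take $T=\ell+m+\lceil2^{\delta\ell}\rceil$ for a fixed $\delta>0$. Then $\kappa=O(\log n)$, so a polynomial time $(2-\omega(\log n)/n)$-approximation would decide satisfiability in $2^{O(\delta\ell)}$ time. For small $\delta$ this contradicts ETH.

For part~2, append a new vertex $x_{T+1}$ to the list of $u_T$ and add a triangle:
\[
x_{T+1}\colon u_T\succ e_1\qquad e_1\colon e_2\succ e_3\succ x_{T+1}\qquad e_2\colon e_3\succ e_1\qquad e_3\colon e_1\succ e_2 .
\]
The maximum degree is still 3. Let $M$ be popular in the new instance. Each triangle vertex is the first choice of another vertex, so it must be matched. Thus $(e_1,x_{T+1}),(e_2,e_3)\in M$, and the rest of $M$ is popular in $G$. It is not $S$, since otherwise $\langle e_3,e_1,x_{T+1},u_T,v_T,y_T\rangle$ is bad. So $\varphi$ is satisfiable. Conversely, add these two edges to the matching of Lemma~\ref{lem:complete}, and extend its witness by four singleton classes with $e_1$ and $e_3$ high. The result is a witness in the new instance. Witnesses also show membership in $\NP$.

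For part~3, take $T=K\ell$ for a constant $K\ge2$. Then $n=O(\ell)$, and the gap $2-4\kappa/n$ is as close to 2 as we wish when $K$ is large. So under ETH, no $2^{o(n)}$ time algorithm decides existence or achieves any constant factor below~2. \qed

\section{Popular matchings of nearly twice the stable size}
\label{sec:xp}

Let $R$ be the set of vertices matched by the stable matching $S$, and let $U=V\setminus R$. The set $U$ is independent. Let $M$ be a max-size popular matching, and call an edge of $M$ \emph{wasteful} if both its endpoints are in $R$. Since $M$ matches all of $R$, it has exactly $2|S|-|M|$ wasteful edges. Suppose this number is at most $k$, and fix a witness of $M$.

\begin{lemma}
\label{lem:regular}
There is a set $X$ of at most $18k$ vertices, perfectly matched by $M$, such that no odd class meets both $X$ and $V\setminus X$, and the following hold for $R'=R\setminus X$ and $U'=U\setminus X$.
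\begin{enumerate}
\item $M$ matches $R'$ into $U'$, all vertices of $U'$ are low, and $Z\setminus X$ is the set of vertices unmatched in $M$.
\item The odd classes outside $X$ with more than one vertex are exactly the triples $\{r,M(r),S(r)\}$ with $r\in R'$ low. In each of them, $S(r)$ is high and $M(r)$ is the best neighbor of $r$ in $U'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:witness} with $N=S$. By (a), an odd class has at most one vertex of $U$. By (b), the vertices of $U\cap Z$ are unmatched in $M$. By (c), all vertices of $U$ are low.

A component of $(V,M\cup S)$ with $j\ge1$ wasteful edges has at most $2j+4\le6j$ vertices. Every other component is an unmatched vertex or a path $\langle M(r),r,S(r),M(S(r))\rangle$ with both ends in $U$. Let $X$ be the union of the components that contain a wasteful edge or meet an odd class containing one. In an odd class, at most three vertices are not covered by wasteful edges inside the class: the base and the endpoints of one edge at $U$. So $|X|\le6k+4\cdot3k$. Part~1 is now clear.

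Consider an odd class with more than one vertex and no wasteful edge. It contains exactly one edge $(r,M(r))$ of $M$, where $M(r)\in U$. By (a), its third vertex is $S(r)$. So it lies in one component, and it follows that no odd class meets both $X$ and $V\setminus X$.

For $r\in R'$, the stability of $S$ implies that $r$ prefers $S(r)$ to $M(r)$. Hence each edge of $S$ outside $X$ blocks $M$. By (W3), either both its endpoints are high, or one is high and they lie in the same class. So a low $r\in R'$ lies in a triple with the high base $S(r)$. Conversely, in each triple $\{r,M(r),S(r)\}$ the vertex $r$ is low by (W2). Finally, let $r\in R'$ be low and let $u\in U'\setminus\{M(r)\}$ be a neighbor of $r$. These are low vertices in different classes, so $r$ prefers $M(r)$ to $u$ by (W3). \qed
\end{proof}

\noindent\textbf{The algorithm.}
Try all $n^{O(k)}$ choices for $X$, for the matching on $X$, and for the levels on $X$. A choice determines $\sigma(w,\cdot)$ for all $w\in X$. For $r\in R'$, let $x_r$ be the best neighbor of $r$ in $U'$; discard the choice if there is none. Then do the following.
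\begin{enumerate}
\item Build a bipartite multigraph $H$ on $R'\cup U'$. It has an \emph{ordinary} copy of each edge of $G$ between $R'$ and $U'$, and also a \emph{spare} copy of each edge $(r,x_r)$. Ordinary edges are ranked as in $G$. A vertex of $R'$ ranks its spare edge last. A vertex of $U'$ ranks its spare edges first, in any order.
\item Delete all copies of $(r,u)$ if $u$ prefers to $r$ some $w\in X$ with $\sigma(w,u)\ge1$.
\item Compute the $R'$-optimal stable matching of $H$~\cite{GS62}. Let $M'$ consist of the corresponding edges of $G$ and the matching on $X$. Test whether $M'$ is popular, which by (\ref{eq:delta}) is a max-weight matching computation.
\end{enumerate}
Return the largest popular matching found if its size is at least $2|S|-k$. Otherwise report that there is no popular matching of that size.

\begin{lemma}
\label{lem:xp}
For the choice given by Lemma~\ref{lem:regular}, $M'$ is popular and $|M'|=|M|$.
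\end{lemma}
\begin{proof}
Let $M_H$ match each high $r\in R'$ to $M(r)$ by the ordinary edge, and each low $r\in R'$ by its spare edge. None of these edges is deleted in Step~2. Otherwise we would have $\sigma(u,w)=2$ and $\sigma(w,u)\ge1$ for vertices $u,w$ in different classes, contradicting (\ref{eq:sigma}).

We claim that $M_H$ is stable in $H$. A spare edge cannot block it, because all of $R'$ is matched. Suppose an ordinary edge $(r,u)$ blocks it. Then $u$ is not matched by a spare edge, so $u$ is in no triple and $\same(r,u)=0$. Also $\sigma(u,r)=2$. Moreover $r$ is low or prefers $u$ to $M(r)$, so $\sigma(r,u)\ge1$. This contradicts (\ref{eq:sigma}).

Let $M'_H$ be the matching computed in Step~3. By the standard properties of stable matchings in bipartite graphs~\cite{GI89}, which also hold with parallel edges, $M'_H$ matches the same vertices as $M_H$ and is at least as good for each $r\in R'$. So $|M'|=|M|$, and every spare edge of $M'_H$ belongs to $M_H$.

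Modify the witness as follows. Whenever $r$ uses its spare edge in $M_H$ but not in $M'_H$, split its triple into singletons and make $r$ high. Then (W1) and (W2) hold for $M'$. Let $\sigma'$ refer to $M'$ and the new levels, and let $O$ be the set of vertices of $U'$ matched by ordinary edges in $M'_H$.

We have $\sigma'(v,\cdot)\le\sigma(v,\cdot)$ for every $v\notin O$. Indeed, $v$ keeps its level and assignment, or stays high and gets a better partner, or changes from low to high. So an edge with no endpoint in $O$ still satisfies (\ref{eq:sigma}), unless it lies in a triple $\{r,x_r,S(r)\}$ that was split. In that case $x_r\in O$, so the edge is $(r,S(r))$, and it now has two high endpoints.

It remains to consider an edge $(u,w)$ with $u\in O$.
\begin{itemize}
\item Let $w\in X$. As $\sigma(u,w)\ge1$ and $\same(u,w)=0$, we have $\sigma'(w,u)=\sigma(w,u)\le1$. If this value is 1, then Step~2 ensures that $u$ prefers $M'(u)$ to $w$, so $\sigma'(u,w)=1$.
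\item Let $w\in R'$. Then $\sigma'(w,u)\le1$, since $w$ is high or is matched to $x_w$. Suppose $\sigma'(u,w)=2$. Then $u$ prefers $w$ to $M'(u)$, so the ordinary edge $(w,u)$ was not deleted. It does not block $M'_H$, so $w$ has a better ordinary edge and $\sigma'(w,u)=0$.
\end{itemize}
In both cases $\sigma'(u,w)+\sigma'(w,u)\le2$. Thus $M'$ has a witness. \qed
\end{proof}

This proves Theorem~\ref{thm:xp}.

\section{A faster exponential time algorithm}
\label{sec:exact}

Now let $G$ be an arbitrary roommates instance with $E\neq\emptyset$. An edge is \emph{stable} if it belongs to some stable matching, and its endpoints are then \emph{stable partners}. In a roommates instance, the stable edges can be found in polynomial time, and the stable matchings can be listed in polynomial time per matching~\cite[Chapter~4]{GI89}.

\subsection{The number of stable matchings}

We follow the entropy method of Palmer and P\'alv\"olgyi~\cite{PP21}. A geometric tail estimate like the one below is used for bipartite instances in \cite{KWY26}. Our saving comes from paying for only one endpoint of each matching edge.

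\begin{lemma}
\label{lem:count}
A roommates instance on $n$ vertices has at most $2^n$ stable matchings.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:stable}, if a stable edge is not in a stable matching $M$, then exactly one of its endpoints prefers it to $M$. Call this fact $(*)$.

Let $M$ be stable, and let $w,w'$ be stable partners of $v$ on the same side of $M(v)$ in the list of $v$. We claim that $(w,w')\notin M$. Suppose otherwise. Say $w'$ lies between $M(v)$ and $w$, and let $M'$ be a stable matching that contains $(v,w)$. Assume first that $w$ and $w'$ are above $M(v)$. By $(*)$ for $M$, the vertex $w$ prefers $w'$ to $v=M'(w)$, and $w'$ prefers $w$ to $v$. By $(*)$ for $M'$, the vertex $w'$ prefers $v$ to $M'(w')$. So $(w,w')$ blocks $M'$, a contradiction. If $w$ and $w'$ are below $M(v)$, then all these preferences are reversed. So neither endpoint prefers $(w,w')$ to $M'$, which contradicts $(*)$.

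Now choose a stable matching $M$ uniformly at random. Give the vertices independent uniform times in $[0,1]$ and reveal their assignments in order of time. Let $A_v$ be the number of different assignments that $v$ has in the stable matchings that agree with $M$ on all earlier vertices. By the chain rule for entropy, the natural logarithm of the number of stable matchings is at most $\mathbb E\sum_v\ln A_v$. We have $A_v=1$ if $v$ is unmatched or comes after its partner.

Fix $M$ and an edge of $M$, and condition on its earlier endpoint $v$ and on the time $\theta$ of $v$. Each other edge of $M$ has already been revealed, independently, with probability $p=1-(1-\theta)^2$. Suppose a stable partner $w$ of $v$ lies on a revealed edge. By $(*)$, all assignments still possible for $v$ lie strictly on the same side of $w$ as $M(v)$. By the claim, the stable partners on either side of $M(v)$ lie on distinct edges of $M$. So the conditional expectation of $A_v$ is at most
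\[
1+2\sum_{i\ge1}(1-p)^i=\frac{2-p}{p}.
\]
Since $\theta$ is the minimum of two uniform times, $p$ is uniform on $[0,1]$. By Jensen's inequality, each edge of $M$ contributes at most $\int_0^1\ln\frac{2-p}{p}\,dp=\ln4$. There are at most $n/2$ such edges. \qed
\end{proof}

\subsection{Blocks and pieces}

\begin{lemma}
\label{lem:family}
One can compute in polynomial time a nonempty family $\mathcal N$ of matchings such that, for every popular matching $M$, each edge of $M$ lies in some member of $\mathcal N$ and $\Delta(N,M)=0$ for all $N\in\mathcal N$.
\end{lemma}
\begin{proof}
The function $\Delta$ is affine in the incidence vector of each argument, so it extends to the matching polytope. Let $\mathcal P$ be the set of points $x$ of this polytope with $\Delta(N,x)\le0$ for all matchings $N$. These are the popular mixed matchings of \cite{KMN11}. The set $\mathcal P$ is nonempty by the minimax theorem, and it contains every popular matching.

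We can separate over the matching polytope in polynomial time, and over the remaining constraints by computing a max-weight matching. So the ellipsoid method~\cite{GLS88} lets us find, for each edge $e$, a point of $\mathcal P$ that maximizes $x_e$, and write it as a convex combination of at most $|E|+1$ matchings with positive coefficients. Let $\mathcal N$ consist of all these matchings.

Let $M$ be popular. If $e\in M$, then the maximum of $x_e$ is 1, so $e$ lies in a member of $\mathcal N$. For each computed point $x=\sum_i\mu_iN_i$ we have $\sum_i\mu_i\Delta(M,N_i)=\Delta(M,x)\le0$. Each term is nonnegative, so each is zero. \qed
\end{proof}

Let $F$ be the union of the matchings in $\mathcal N$, and call the components of $(V,F)$ \emph{blocks}. For $Y\subseteq V$, let $f(Y)$ be the average, over $N\in\mathcal N$, of the number of vertices of $Y$ that $N$ does not match inside $Y$. This is the cut function of a weighted graph on $V\cup\{\infty\}$, in which each $N$ joins its unmatched vertices to $\infty$. We have $f(Y)\ge1$ if $|Y|$ is odd, and $f(Y)>0$ if $Y$ is a nonempty proper subset of a block.

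Let $C$ be a block. Call a nonempty set $D_C\subseteq C$ \emph{admissible} if $|D_C|$ is even and the induced instance $G[C\setminus D_C]$ has a perfect stable matching. The \emph{pieces} of $C$ are then the components formed by the stable edges of $G[C\setminus D_C]$. They have even size. For $t\in D_C$, a \emph{$t$-set} is the union of $\{t\}$ and some pieces of $C$. We call $t$ a \emph{candidate} for a piece $K$ if some $t$-set $Y\supseteq K$ has $f(Y)=1$.

\begin{lemma}
\label{lem:two}
Every piece has at most two candidates, and they can be found in polynomial time.
\end{lemma}
\begin{proof}
After contracting the pieces, minimizing $f$ over the $t$-sets that contain $K$ is a minimum cut problem. So we can find the candidates.

Suppose $K$ has three candidates, with corresponding sets $Y_1,Y_2,Y_3$. Let $Y'_i$ be $Y_i$ minus the other two sets. Every cut function satisfies
\[
f(Y_1)+f(Y_2)+f(Y_3)\ \ge\ f(Y'_1)+f(Y'_2)+f(Y'_3)+f(Y_1\cap Y_2\cap Y_3).
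\]
To see this, label each vertex by its membership vector in $\{0,1\}^3$. An edge with different labels at its ends is counted on the left as often as their Hamming distance. On the right it is counted once for each end whose label has odd weight. That is once if the distance is odd, and at most twice otherwise.

The left side equals 3, and each $Y'_i$ has odd size. So $f(Y_1\cap Y_2\cap Y_3)=0$. But this intersection contains $K$ and avoids $D_C$, so it is a nonempty proper subset of $C$, a contradiction. \qed
\end{proof}

\begin{lemma}
\label{lem:blocks}
Let $M$ be popular, and let $D$ be the set of bases in a witness of $M$. Let $C$ be a block and put $D_C=D\cap C$. Then $M$ restricts to a stable matching of $G[C\setminus D_C]$. If $D_C\ne\emptyset$, then $D_C$ is admissible, and each piece of $C$ lies in an odd class whose base is a candidate for that piece.
\end{lemma}
\begin{proof}
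We have $M\subseteq F$, and $M$ matches bases to bases. So no edge of $M$ leaves $D_C$ or $C\setminus D_C$, and $|D_C|$ is even. All vertices outside $D$ are low, so by (W3) no blocking edge joins two of them. This proves the first claim.

By Lemma~\ref{lem:witness}(b), no edge of $F$ leaves $Z$. So $Z$ is a union of blocks, none of which contains a base.

Let $B$ be an odd class whose base lies in the block $C'$. Then $B\cap C'$ consists of the base and some edges of $M$, so it has odd size. By Lemma~\ref{lem:witness}(a), for each $N\in\mathcal N$ exactly one vertex of $B$ is not matched inside $B$. As the edges of $N$ stay within blocks, this vertex lies in $B\cap C'$ by parity. Thus $f(B\cap C')=1$, and no edge of $F$ leaves $B\setminus C'$. So $B\setminus C'$ is also a union of blocks without bases.

Now let $D_C\ne\emptyset$. By the last two paragraphs, every vertex of $C$ lies in an odd class whose base is in $C$. In particular $M$ matches all of $C$, so $D_C$ is admissible. By Corollary~\ref{cor:stable}, a stable edge of $G[C\setminus D_C]$ is not negative with respect to $M$. Its endpoints are low, so they are in the same class by (W2) and (W3). Hence each piece lies in a single class $B$. If $t$ is the base of $B$, then $B\cap C$ is a $t$-set with $f(B\cap C)=1$. \qed
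\end{proof}

\subsection{The algorithm}

Call a piece \emph{large} if it has at least four vertices. A \emph{guess} specifies, for each block $C$, one of the following:
\begin{enumerate}
\item[(i)] a stable matching of $G[C]$, in which case we put $D_C=\emptyset$;
\item[(ii)] an admissible set $D_C$, and one candidate for each large piece of $C$.
\end{enumerate}
By Lemma~\ref{lem:blocks}, a popular matching together with a witness defines a guess.

\begin{lemma}
\label{lem:guesses}
There are at most $\gamma^n$ guesses, and they can be listed in $O^*(\gamma^n)$ time.
\end{lemma}
\begin{proof}
Consider a block of size $s$. If $s$ is odd, only type~(i) is possible, and there are at most $2^s$ choices by Lemma~\ref{lem:count}. Let $s$ be even. By Lemma~\ref{lem:two}, the number of choices of type~(ii) is at most
\[
\sum_{\substack{0\le j<s\\ j\text{ even}}}\binom sj2^{j/4}\ =\ \frac{\gamma^s+(2^{1/4}-1)^s}{2}-2^{s/4}\ \le\ \frac{\gamma^s}2 .
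\]
The number of choices of type~(i) is also at most $\gamma^s/2$. For $s\ge8$ this follows from Lemma~\ref{lem:count}, as $(\gamma/2)^8>2$. For $s=2,4,6$ there are at most $1,3,15$ stable matchings, since all of them match the same vertices.

So the block has at most $\gamma^s$ choices. We find them by listing its stable matchings and examining its $2^s$ subsets. Taking the product over all blocks proves the lemma. \qed
\end{proof}

\begin{lemma}
\label{lem:2sat}
Given a guess, one can build in polynomial time a 2-SAT formula with the following properties. Each solution yields a popular matching, whose size depends only on the guess. If the guess is defined by a popular matching $M$ and a witness, then some solution yields $M$.
\end{lemma}
\begin{proof}
Let $D=\bigcup_CD_C$ and $W=V\setminus D$. Call a vertex of $W$ \emph{fixed} if it is in a block of type~(i) or in a piece of size~2. The guess determines the assignments of the fixed vertices. Each vertex $v$ has a set of \emph{positions}, each consisting of a level and an assignment:
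\begin{itemize}
\item a fixed vertex has one position, namely level 0 with its assignment;
\item a vertex in a large piece of $C$ has the positions $(0,w)$ for its stable partners $w$ in $G[C\setminus D_C]$;
\item a vertex $v\in D$ has the positions $(0,w)$ and $(1,w)$ for all $w\in D$ with $(v,w)\in F$.
\end{itemize}
If some vertex has no position, return an unsatisfiable formula.

Order the positions of $v$ first by level, with high above low, and then by the preference of $v$. Introduce a variable ``$v$ is at or above $\pi$'' for each position $\pi$, with clauses that make these variables monotone and the lowest one true. An assignment to these variables selects one position for each vertex. The value $\sigma(v,w)$ does not increase as the position of $v$ rises. So ``$\sigma(v,w)\ge i$'' is a literal or a constant, and any upper bound on $\sigma(v,w)+\sigma(w,v)$ is a conjunction of 2-clauses.

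For $u\in W$ and $t\in D$, introduce a variable $\lambda_{u,t}$ meaning that $u$ is in the class of $t$. If $u$ is in a large piece, these variables are constants given by the guessed candidate. If $u$ is unmatched, they are all false. Say that $u,v\in W$ \emph{agree} if $\lambda_{u,t}\Leftrightarrow\lambda_{v,t}$ for all $t$. We impose the following constraints.
\begin{enumerate}
\item Consider a stable edge $(v,w)$ of a large piece, with $\pi=(0,w)$ and $\pi'=(0,v)$. Consider also each ordered pair $v,w\in D$ with $(v,w)\in F$, with $\pi=(1,w)$ and $\pi'=(0,v)$. In both cases we require that $v$ is strictly above $\pi$ if and only if $w$ is strictly below $\pi'$, and that $v$ is strictly below $\pi$ if and only if $w$ is strictly above $\pi'$.
\item For each $u\in W$, at most one $\lambda_{u,t}$ is true. Fixed partners agree.
\item For every edge $(v,w)$ we have $\sigma(v,w)+\sigma(w,v)\le3$. If $v,w\in D$, then this sum is at most~2.
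\item For an edge $(u,t)$ with $u\in W$ and $t\in D$: if $\sigma(u,t)+\sigma(t,u)\ge3$, then $\lambda_{u,t}$ is true.
\item For each ordered pair of adjacent $u,v\in W$: if $\sigma(u,v)=2$, then $u$ and $v$ agree.
\end{enumerate}
Constraints 1--3 are conjunctions of 2-clauses. So are 4 and 5. If $u$ is fixed, then $\sigma(u,\cdot)$ is constant, so the premise of~4 is a literal or a constant, and the premise of~5 is a constant. If $u$ is in a large piece, then $\lambda_{u,\cdot}$ is constant, so the conclusion of~4 is a constant, and the conclusion of~5 is a conjunction of literals and constants.

Consider a solution. By constraint~1, $v$ is at $\pi$ if and only if $w$ is at $\pi'$. So the positions describe a matching in which $D$ is matched within itself, with one high endpoint on each edge. Only fixed vertices can be unmatched, so the guess determines the size. Take the odd classes $\{t\}\cup\{u:\lambda_{u,t}\}$ for $t\in D$, and let $Z$ consist of the remaining vertices. Constraints 1 and 2 give (W1) and (W2). Constraints 3--5 give (\ref{eq:sigma}). So the matching is popular.

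Finally, suppose the guess is defined by $M$ and a witness, and set all variables accordingly. The required positions exist by Lemmas~\ref{lem:family} and~\ref{lem:blocks}. Constraints 2--5 follow from (W1)--(W3). Constraint~1 holds on large pieces by Corollary~\ref{cor:stable}. Now let $v,w\in D$ with $(v,w)\in F$.
\begin{itemize}
\item If $(v,w)\in M$, then either $v$ and $w$ are at $\pi$ and $\pi'$, or $v$ is low and $w$ is high. Constraint~1 holds in both cases.
\item If $(v,w)\notin M$, then $v$ is not at $\pi$ and $w$ is not at $\pi'$. The two bases are in different classes, so $\sigma(v,w)+\sigma(w,v)=2$ by Lemma~\ref{lem:witness}(d). Hence $v$ is above $\pi$, that is $\sigma(v,w)=0$, exactly when $w$ is below $\pi'$, that is $\sigma(w,v)=2$.
\end{itemize}
So we have a solution, and it yields $M$. \qed
\end{proof}

The algorithm solves the formula for every guess and returns the largest matching obtained. If no formula is satisfiable, it reports that $G$ has no popular matching. Theorem~\ref{thm:exact} follows from Lemmas~\ref{lem:guesses} and~\ref{lem:2sat}.

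\begin{thebibliography}{99}

\bibitem{BCKM21}
E.~B\'erczi-Kov\'acs, \'A.~Cseh, K.~Kosztol\'anyi, and A.~M\'alyusz.
\newblock {\em Polynomially tractable cases in the popular roommates problem.}
\newblock arXiv:2107.06694, 2021.

\bibitem{BK23}
E.~B\'erczi-Kov\'acs and K.~Kosztol\'anyi.
\newblock {\em Testing popularity in linear time via maximum matching.}
\newblock arXiv:2312.01880, 2023.

\bibitem{CFKP22}
\'A.~Cseh, Y.~Faenza, T.~Kavitha, and V.~Powers.
\newblock {\em Understanding popular matchings via stable matchings.}
\newblock SIAM Journal on Discrete Mathematics, 36(1), 2022. arXiv:1811.06897.

\bibitem{CM78}
W.~H. Cunningham and A.~B. Marsh.
\newblock {\em A primal algorithm for optimum matching.}
\newblock Mathematical Programming Study, 8:50--72, 1978.

\bibitem{FKPZ19}
Y.~Faenza, T.~Kavitha, V.~Powers, and X.~Zhang.
\newblock {\em Popular matchings and limits to tractability.}
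\newblock In SODA, 2019. arXiv:1805.11473.

\bibitem{Fed94}
T.~Feder.
\newblock {\em Network flow and 2-satisfiability.}
\newblock Algorithmica, 11(3):291--319, 1994.

\bibitem{GS62}
D.~Gale and L.~S. Shapley.
\newblock {\em College admissions and the stability of marriage.}
\newblock American Mathematical Monthly, 69(1):9--15, 1962.

\bibitem{Gar75}
P.~G\"ardenfors.
\newblock {\em Match making: assignments based on bilateral preferences.}
\newblock Behavioral Science, 20(3):166--173, 1975.

\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\newblock {\em Geometric Algorithms and Combinatorial Optimization.}
\newblock Springer, 1988.

\bibitem{GMSZ21}
S.~Gupta, P.~Misra, S.~Saurabh, and M.~Zehavi.
\newblock {\em Popular matching in roommates setting is NP-hard.}
\newblock ACM Transactions on Computation Theory, 13(2):9:1--9:20, 2021.

\bibitem{GI89}
D.~Gusfield and R.~W. Irving.
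\newblock {\em The Stable Marriage Problem: Structure and Algorithms.}
\newblock MIT Press, 1989.

\bibitem{HK13}
C.-C. Huang and T.~Kavitha.
\newblock {\em Popular matchings in the stable marriage problem.}
\newblock Information and Computation, 222:180--194, 2013.

\bibitem{HK17}
C.-C. Huang and T.~Kavitha.
\newblock {\em Popularity, mixed matchings, and self-duality.}
\newblock In SODA, 2294--2310, 2017.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
\newblock {\em Which problems have strongly exponential complexity?}
\newblock Journal of Computer and System Sciences, 63(4):512--530, 2001.

\bibitem{Irv85}
R.~W. Irving.
\newblock {\em An efficient algorithm for the ``stable roommates'' problem.}
\newblock Journal of Algorithms, 6:577--595, 1985.

\bibitem{Kav14}
T.~Kavitha.
\newblock {\em A size-popularity tradeoff in the stable marriage problem.}
\newblock SIAM Journal on Computing, 43(1):52--71, 2014.

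\bibitem{Kav18}
T.~Kavitha.
\newblock {\em Max-size popular matchings and extensions.}
\newblock arXiv:1802.07440, 2018.

\bibitem{Kav18b}
T.~Kavitha.
\newblock {\em The popular roommates problem.}
\newblock arXiv:1804.00141, 2018.

\bibitem{Kav19}
T.~Kavitha.
\newblock {\em Popular roommates in simply exponential time.}
\newblock In FSTTCS, 2019. Journal version, 2025.

\bibitem{KMN11}
T.~Kavitha, J.~Mestre, and M.~Nasre.
\newblock {\em Popular mixed matchings.}
\newblock Theoretical Computer Science, 412(24):2679--2690, 2011.

\bibitem{KWY26}
K.~Kawarabayashi, H.~Wada, and M.~Yoneda.
\newblock {\em A sub-$3^n$ upper bound on the number of stable matchings.}
\newblock arXiv:2611.06604, 2026.

\bibitem{PP21}
C.~Palmer and D.~P\'alv\"olgyi.
\newblock {\em At most $3.55^n$ stable matchings.}
\newblock In FOCS, 2021. arXiv:2011.00915.

\bibitem{Tov84}
C.~A. Tovey.
\newblock {\em A simplified NP-complete satisfiability problem.}
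\newblock Discrete Applied Mathematics, 8(1):85--89, 1984.

\end{thebibliography}
\end{document}
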